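# The Bandwidth Threshold for Convergence of the Diffusion Map-Based Feedback Particle Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feedback particle filter replaces importance weights by a control whose gain solves a Poisson equation. The diffusion map algorithm of Taghvaei, Mehta and Meyn computes this gain from the particles alone. Its error has been analyzed for independent samples from a fixed density, but it has remained open whether a filter that runs the algorithm converges to the Bayesian posterior. This paper proves convergence and locates the smallest admissible bandwidth. With $N$ particles in $\mathbb R^d$, bandwidth parameter $\epsilon=N^{-\beta}$, and a suitable number of iterations, the filter converges to the posterior if $0<\beta<2/d$, while the feedback vanishes if $\beta>2/d$. The gain algorithm is unmodified, and no Poincaré inequality is assumed. The observations enter through an interpolated path with an explicit correction. The proof replaces independence of the particles by a bound on their joint Fisher information, which is shown to hold in closed loop. For periodic models with a saturated gain, the filter error is shown to be $O(\epsilon+(N\epsilon^{d/2})^{-1}+N^{-1/2})$.

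## 1. Introduction

In the feedback particle filter, every particle is steered by a gain computed from all the particles. This paper studies the resulting closed loop when the gain is computed with a diffusion map.

**Nonlinear filtering problem:** A hidden state $X_t\in\mathbb R^d$ and a scalar observation $Z_t$ satisfy
$$dX_t=a(X_t)\,dt+dB_t,\quad X_0\sim p_0,\qquad dZ_t=h(X_t)\,dt+dW_t, \tag{1.1}$$
where $B$ and $W$ are standard Brownian motions, and $X_0,B,W$ are independent. The posterior $p_t^*$ is the law of $X_t$ given $(Z_s)_{s\le t}$.

**Gain function:** For a density $p$ and a function $V$, the gain $\mathsf K[V]=\nabla\phi$ is defined by the weak form of a Poisson equation:
$$\int\nabla\phi\cdot\nabla\psi\;p\,dx=\operatorname{Cov}_p(V,\psi)\quad\text{for all test functions }\psi. \tag{1.2}$$
Transport with velocity $\mathsf K[V]$ therefore changes $p$ in the same way as reweighting at rate $V$. The feedback particle filter (FPF) [25] uses this fact to avoid weights. Up to a drift that does not affect the law, its control is $\mathsf K[h]\circ dZ_t-\frac12\mathsf K[h^2]\,dt$ [19].

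**Diffusion map gain:** In an implementation, $p$ is known only through $N$ particles. The algorithm of [23] builds a Markov matrix on the particles from a Gaussian kernel of width $\sqrt\epsilon$, and solves a discrete version of (1.2) by $L$ fixed-point iterations.

**The closed loop:** The analysis in [23] treats the particles as independent samples from a density with a spectral gap. In a running filter, the particles are dependent, and each error in the gain alters the data for the next gain computation. The Lipschitz constants of the gain blow up as $\epsilon\to0$. The feedback could also create clusters or gaps that disconnect the graph.

### 1.1 Contributions of this paper

(i) **Convergence on $\mathbb R^d$.** The filter converges to the posterior when $\epsilon\to0$, $N\epsilon^{d/2}$ exceeds a power of $\log(1/\epsilon)$, and $L$ is chosen suitably (Theorem 4.2, Corollary 5.1). For bounded smooth coefficients, the prior needs only finite entropy and a finite second moment. Under Gaussian bounds on the prior, the rate is polynomial in $N$.

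(ii) **A matching threshold.** When $N\epsilon^{d/2}$ is below a negative power of $\log(1/\epsilon)$, the feedback vanishes (Theorem 4.3). Up to logarithms, the kernel width may thus be reduced to the interparticle distance $N^{-1/d}$ and no further.

(iii) **Bias and variance in closed loop.** For periodic models with a saturated gain, the mean squared error of the gain is $O(\epsilon+(N\epsilon^{d/2})^{-1})$. The filter error, without a square, obeys the same bound plus $O(N^{-1/2})$ (Theorem 4.4).

All results are on a finite time horizon. The observation path is interpolated on a grid, and a correction makes the target exact for every grid size. The particle system driven directly by $\circ\,dZ_t$ is not analyzed.

### 1.2 Relationship to prior work

The algorithm is due to Taghvaei, Mehta and Meyn [23] and builds on diffusion maps [11]. They bound the bias of the approximate solution of (1.2) for bounded perturbations of a Gaussian. They also prove convergence as $N\to\infty$ for independent samples with compact support. They leave open weaker assumptions on the density, convergence of the gain, and the error analysis of the filter.

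The closest closed-loop result is that of Pathiraja and Stannat [20]. They prove propagation of chaos at fixed $\epsilon$, up to a stopping time, for the system without its Stratonovich correction. The limit there is not the posterior, and the simultaneous limit $N\to\infty$, $\epsilon\to0$ is posed as an open problem.

### 1.3 Literature survey

**Controlled particle filters:** Mean-field representations of the filter appear in [12, 21, 25] and are compared in [19]. The control used below is of gradient form. Without the correction terms, it is the $\delta$-Reich filter of [19]. Error estimates for a Galerkin gain appear in [24]. A constant gain leads to the ensemble Kalman filter, whose accuracy is understood in linear and nearly linear settings [6, 9].

**Graph Laplacians:** For independent samples, convergence at small bandwidth is well developed; see [1, 8, 16]. Appendix H uses an energy comparison of the type found there.

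**Interacting particle systems:** The use of entropy dissipation to obtain local equilibrium is due to Guo, Papanicolaou and Varadhan [17]. The mollified empirical measure in Appendix H follows [15, 18]. The proofs also use a covering argument from kernel regression [13] and the method of canonical paths [14].

### 1.4 Paper outline

Section 2 formulates the problem. Section 3 recalls the algorithm and gives estimates for dependent particles. Section 4 contains the main theorems, and Section 5 applies them to filtering. Proofs are collected in the appendices.

### 1.5 Notation

For a measure $\nu$, write $\nu(\psi)=\int\psi\,d\nu$. Densities are identified with measures. Set $\|\psi\|_{BL}=\|\psi\|_\infty+\operatorname{Lip}\psi$, and let $\|\psi\|_{C^j}$ be the sum of the sup norms of the derivatives up to order $j$. The heat kernel is $g_r(x)=(4\pi r)^{-d/2}e^{-|x|^2/4r}$.

An *$\ell$-cell* is a cube $\ell(z+[0,1)^d)$ with $z\in\mathbb Z^d$. The notation $Q\sim Q'$ means that two cells share a face, and $N_Q$ is the number of particles in $Q$.

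Constants $c,C>0$ never depend on $N,\epsilon,L$. In Section 3 they depend only on $d$. Throughout, $\epsilon$ is smaller than a constant of the same kind.

## 2. Filtering by feedback

### 2.1 Problem formulation

Fix a horizon $T$, a drift $b_t(x)$ and a potential $V_t(x)$. Let $d\xi_t=b_t(\xi_t)dt+dB_t$ with $\xi_0\sim p_0$, and let $\bar p_t$ be the law of $\xi_t$. The target is
$$p_t(\psi)=\frac{\mathsf E\big[\psi(\xi_t)\exp\int_0^tV_s(\xi_s)ds\big]}{\mathsf E\big[\exp\int_0^tV_s(\xi_s)ds\big]}. \tag{2.1}$$
The particles start independently from $p_0$ and solve
$$dX^i_t=b_t(X^i_t)\,dt+dB^i_t+\mathsf K^i_t\,dt,\qquad i=1,\dots,N. \tag{2.2}$$
Here the $B^i$ are independent Brownian motions, and $\mathsf K^i_t$ is the output of Algorithm 3.1 for the current particles and the function $V_t$. The empirical measure is denoted by $\mu_t$.

**Problem statement:** Determine for which $N,\epsilon,L$ the following error tends to zero:
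$$\operatorname{err}(t)=\sup_{\|\psi\|_{BL}\le1}\mathsf E|\mu_t(\psi)-p_t(\psi)|.$$

### 2.2 Mathematical preliminaries

**Assumption A1:** The density $p_0$ has a finite second moment, and $\int p_0\log p_0<\infty$.

**Assumption A2:** The drift $b$ is continuous, with bounded continuous $x$-derivatives of orders one and two. The potential $V$ is Borel, and $M_t=\|V_t\|_{BL}$ is bounded on $[0,T]$. Set $\Lambda=\int_0^TM_t\,dt$.

The next assumption is used only where stated.

**Assumption A3:** $ce^{-C|x|^2}\le p_0(x)\le Ce^{-c|x|^2}$.

Assumption A3 holds for finite Gaussian mixtures. It also holds for the convolution of a Gaussian with a compactly supported law, which is the class proposed in [23].

**2.2.1 The posterior as a target.** Fix a step $\delta>0$. Let $Z^\delta$ be the piecewise linear interpolation of $Z$ on the grid $\delta\mathbb N$, let $Y=Z-Z^\delta$, and let $\mathcal A=a\cdot\nabla+\frac12\Delta$. Define
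$$b_t=a-Y_t\nabla h,\qquad V_t=\dot Z^\delta_t\,h-\tfrac12h^2-Y_t\mathcal Ah+\tfrac12Y_t^2|\nabla h|^2. \tag{2.3}$$
The gain is linear in $V$, so the first two terms of $V_t$ give the control $\mathsf K[h]\,dZ^\delta_t-\frac12\mathsf K[h^2]\,dt$. The terms containing $Y$ vanish as $\delta\to0$. They remove the interpolation error, by a form of Clark's robust representation [10].

**Proposition 2.1.** *Let $a$ and $h$ be smooth, with bounded derivatives of all positive orders. With the choice (2.3), almost surely $p_t=p^*_t$ for all $t\in\delta\mathbb N$.*

The proof appears in Appendix A.

**2.2.2 Entropy and Fisher information.** For a density $f$ on $\mathbb R^n$, set $H(f)=\int f\log f$ and $I(f)=\int|\nabla f|^2/f$. Two standard facts are used.

First, consider $d\zeta_t=v_t(\zeta_t)dt+dB_t$, with $v$ Borel and of linear growth. If $\zeta_0$ has finite entropy and second moment, then the densities $f_t$ satisfy
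$$H(f_T)+\frac14\int_0^TI(f_t)\,dt\le H(f_0)+\int_0^T\mathsf E|v_t(\zeta_t)|^2dt. \tag{2.4}$$
This is the identity $\frac d{dt}H=-\frac12I+\int v\cdot\nabla f$ combined with Young's inequality; see [7, Sec. 7.4].

Second, if $f$ is a density on a product of intervals of length at most $\ell$, its relative entropy with respect to the uniform law is at most $C\ell^2I(f)$. The constant is absolute, because the logarithmic Sobolev inequality tensorizes [4, Ch. 5].

## 3. Diffusion map-based algorithm

For points $x^1,\dots,x^N$ with empirical measure $\mu$, define
$$q=g_\epsilon*\mu,\qquad k(x,y)=\frac{g_\epsilon(x-y)}{\sqrt{q(x)q(y)}},\qquad n(x)=\int k(x,y)\mu(dy),\qquad \mathsf T(x,dy)=\frac{k(x,y)\mu(dy)}{n(x)}.$$
The Markov operator $\mathsf T$ is symmetric with respect to $m=n\mu$. Let $\pi=m/m(1)$.

**Algorithm 3.1** ([23, Sec. 3]). The inputs are the points, the values $V(x^i)$, and $\epsilon,L$.

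1. Form the matrix $\mathsf T_{ij}=k(x^i,x^j)/(Nn(x^i))$.
2. Starting from $\Phi=0$, repeat $L$ times: $\Phi\leftarrow\mathsf T\Phi+\epsilon(V-\pi(V))$.
3. With $\varphi=\Phi+\epsilon V$, return $\mathsf K^i=\frac1{2\epsilon}\sum_j\mathsf T_{ij}\big(\varphi_j-(\mathsf T\varphi)_i\big)x^j$.

Thus $\mathsf K^i=\mathsf K(x^i)$, where
$$\mathsf K(x)=\frac1{2\epsilon}\operatorname{Cov}_{\mathsf T(x,dy)}(\varphi(y),y). \tag{3.1}$$
Adding a constant to $\varphi$ has no effect, so one may take $\varphi=\epsilon(V+\sum_{l=0}^{L-1}\mathsf T^lV)$. The analysis uses the parameters
$$\tau=L\epsilon,\qquad\theta=\epsilon+\frac1{N\epsilon^{d/2}}.$$
With $M=\|V\|_{BL}$, it is assumed in this section that
$$\tau\ge\log(1/\epsilon),\qquad\tau\ge M. \tag{3.2}$$

### 3.1 Approximation results

The Dirichlet form of $\mathsf T$ is
$$\mathcal E(F,G)=\frac1{2\epsilon}\iint k(x,y)\,(F(y)-F(x))(G(y)-G(x))\,\mu(dx)\mu(dy)=\frac1\epsilon m\big(F(G-\mathsf TG)\big),$$
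and $\mathcal E(F)=\mathcal E(F,F)$. Define
$$u=\mathsf T^LV,\qquad D=\mu(|n-1|),\qquad U=\iint|u(x)-u(y)|\,\mu(dx)\mu(dy).$$
The quantity $D$ measures how far the stationary weights are from uniform. The quantity $U$ measures how far the chain is from equilibrium after $L$ steps.

The first result is deterministic and is proved in Appendix B.

**Proposition 3.1.** *For every configuration of points:*

*(i) $\int k(x,y)|x-y|^j\mu(dy)\le C\epsilon^{j/2}$ for $0\le j\le6$. In particular $n\le C$. Also, $n(x^i)\ge1/N$.*

*(ii) $\mathcal E(\varphi)\le C\tau M^2$ and $\mathcal E(u)\le CM^2/\tau$.*

*(iii) For $\psi\in C_b^2$,*
$$\big|\mu(\mathsf K\cdot\nabla\psi)-\mu((V-u)\psi)\big|\le\eta\|\psi\|_{C^2},\qquad\eta=C\Big(M\sqrt{\tau\epsilon}+MD+\sqrt{D\,\mu(|\mathsf K|^2)}\Big).$$

Part (iii) is an approximate form of (1.2), with $u$ in place of the mean of $V$. Since $|u|\le M$, the feedback acts as a bounded reweighting even if the graph is disconnected.

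Now let the points be random, with an arbitrary joint density $f$ on $\mathbb R^{dN}$, and set
$$J=1+I(f)/N+\mathsf E\mu(|x|^2).$$
The next two results are proved in Appendices C and D.

**Proposition 3.2.** *(i) $\mathsf E\mu(|\mathsf K|^2)\le C\tau^{23}+C\tau^{-1}J$.*

*(ii) If $\theta\le1$, then $\mathsf ED\le C(\tau J)^{1/2}\theta^{1/(3d+4)}$.*

**Proposition 3.3.** *Suppose $\theta\le\tau^{-2d-54}$. Let $\lambda$ be the number of the form $2^j\sqrt\epsilon$ in $[\tau^{-d-27},2\tau^{-d-27})$. Let $R\ge1$ and $1/\tau\le\rho\le R^{-d}$. Let $\mathcal G$ be the event that $\rho\le\mu(Q)/|Q|\le1/\rho$ for every $\lambda$-cell $Q$ that meets $[-R-3,R+3]^d$. Then*
$$\mathsf E[U\mathbf 1_{\mathcal G}]\le4M\,\mathsf E\mu(|x|\ge R)+CM\rho^{-6}\big(\tau^{-1/2}+\tau^{-25}J\big).$$

The event $\mathcal G$ concerns only the coarse scale $\lambda$. The Fisher information controls all smaller scales, down to $\sqrt\epsilon$.

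## 4. Convergence and error analysis

In Sections 4.1–4.3, Assumptions A1 and A2 hold, and (3.2) holds with $M=\sup_tM_t$. Constants depend on $d,T,p_0,b$ but not on $V$.

### 4.1 Regularity in closed loop

Let $J_t$ be the value of $J$ for the particles at time $t$. The following result is proved in Appendix E.

**Proposition 4.1.** *The system (2.2) has a unique strong solution.*

*(i) $\int_0^T\big(J_t+\mathsf E\mu_t(|\mathsf K_t|^2)\big)dt\le C\tau^{23}$.*

*(ii) Suppose $\theta\le1$, and set $\bar\eta=\tau^{18}\theta^{1/(6d+8)}$. For $t\le T$ and $0\le\psi\in C^2_b$, there is a random variable $z\ge0$ with $\mathsf Ez\le C\bar\eta\|\psi\|_{C^2}$ such that*
$$e^{-2\Lambda}\bar p_t(\psi)-e^{2\Lambda}z\le\mu_t(\psi)\le e^{2\Lambda}\big(\bar p_t(\psi)+z\big).$$

Part (ii) compares the particles with the uncontrolled law $\bar p_t$. It supplies the event $\mathcal G$ without any knowledge that the filter is accurate.

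### 4.2 Consistency

The main result is proved in Appendix F.

**Theorem 4.2.** *There is $\kappa=\kappa(d)$ such that the following holds whenever*
$$\log(1/\epsilon)\le\tau\le\theta^{-1/\kappa}. \tag{4.1}$$

*(i) **Convergence:** For fixed $V$, $\sup_{t\le T}\operatorname{err}(t)\to0$ as $\epsilon\to0$, uniformly in $N$ and $L$ subject to (4.1).*

*(ii) **Rate:** Under Assumption A3, there is $\gamma>0$, independent of $V$, such that*
$$\sup_{t\le T}\operatorname{err}(t)\le Ce^{C\Lambda}\tau^{-\gamma}.$$

Condition (4.1) can be met once $N\epsilon^{d/2}\ge C\log^\kappa(1/\epsilon)$. If $\epsilon=N^{-\beta}$ with $0<\beta<2/d$, the largest admissible $L$ gives an error bounded by a negative power of $N$.

By exchangeability, any fixed number of particles become independent with law $p_t$ [22]. This is the property that [23] takes as its starting assumption.

### 4.3 Failure below the threshold

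The next result is proved in Appendix G.

**Theorem 4.3.** *If $\log(1/\epsilon)\le\tau\le(N\epsilon^{d/2})^{-1/(38d)}$, then*
$$\int_0^T\mathsf E\mu_t(|\mathsf K_t|)\,dt\le\frac C\tau,\qquad\sup_{t\le T}\ \sup_{\|\psi\|_{BL}\le1}\mathsf E|\mu_t(\psi)-\bar p_t(\psi)|\le\frac C\tau+\frac C{\sqrt N}.$$

**Remark (Selection of $\epsilon$).** Take $\epsilon=N^{-\beta}$ and $L=\lceil\epsilon^{-1}\log(1/\epsilon)\rceil$. The two theorems give
$$\mu_t\to p_t\quad\text{if }0<\beta<2/d,\qquad\qquad\mu_t\to\bar p_t\quad\text{if }\beta>2/d.$$
For comparison, the variance estimate suggested in [23] is small only for $\beta<1/(d+2)$.

### 4.4 Bias and variance

Much better rates are available on the torus $\mathbb R^d/\mathbb Z^d$. The formulas of Section 3 are applied to the periodic extension of the particles. The equation $\Phi=\mathsf T\Phi+\epsilon(V-\pi(V))$ is now solved exactly.

**Assumption A4:** The functions $p_0,b_t,V_t$ are periodic and smooth in $x$, and $p_0>0$. Each $x$-derivative of $b$ and $V$, including order zero, is bounded and piecewise continuous in $t$.

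Let $\nabla\phi_t$ be the exact gain for $p_t$ and $V_t$, and fix $A\ge1+\sup_{t\le T}\|\nabla\phi_t\|_\infty$. In (2.2), replace $\mathsf K^i_t$ by its projection $\hat{\mathsf K}^i_t$ onto the ball of radius $A$. Let $\bar X^i$ solve (2.2) with the exact gain, the same initial point and the same noise. The $\bar X^i_t$ are independent with law $p_t$.

The following result is proved in Appendix H.

**Theorem 4.4.** *Under Assumption A4, there are constants $C_*$ and $C$, depending on the model, $T$ and $A$, such that the following holds if $N\epsilon^{d/2}\ge C_*\log N$ and $N\ge2$.*

*(i) **Gain and trajectories:***
$$\sup_{t\le T}\mathsf E|\hat{\mathsf K}^i_t-\nabla\phi_t(X^i_t)|^2+\mathsf E\sup_{t\le T}|X^i_t-\bar X^i_t|^2\le C\Big(\epsilon+\frac1{N\epsilon^{d/2}}\Big).$$

*(ii) **Filter:***
$$\sup_{t\le T}\mathsf E|\mu_t(\psi)-p_t(\psi)|\le C\|\psi\|_{C^3}\Big(\epsilon+\frac1{N\epsilon^{d/2}}+\frac1{\sqrt N}\Big).$$

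The choice $\epsilon=N^{-2/(d+2)}$ gives a filter error $O(N^{-2/(d+2)}+N^{-1/2})$. This is the Monte Carlo rate for $d\le2$.

## 5. Filtering examples

Consider the model (1.1), with $a$ and $h$ as in Proposition 2.1 and $p_0$ satisfying Assumption A1. Let $T\in\delta\mathbb N$, and define
$$\operatorname{err}^*=\sup_{\|\psi\|_{BL}\le1}\mathsf E\big[\,|\mu_T(\psi)-p^*_T(\psi)|\;\big|\;\text{observations}\big].$$

**Corollary 5.1.** *Let $\epsilon\to0$ subject to (4.1). The constants below may depend on the observations.*

*(i) **Bounded coefficients:** If $a$ and $h$ are bounded and (2.3) is used, then $\operatorname{err}^*\to0$ almost surely. Under Assumption A3, $\operatorname{err}^*\le C\tau^{-\gamma}$.*

*(ii) **Unbounded coefficients:** Suppose Assumption A3 holds. Multiply $V_t$ in (2.3) by $\vartheta(x/(\log\tau)^{1/3})$, where $\vartheta$ is a smooth compactly supported function with values in $[0,1]$ that equals one near the origin. Then $\operatorname{err}^*\to0$ almost surely.*

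*(iii) **No correction:** If $h$ is bounded and $Y$ is replaced by zero in (2.3), then $\limsup_{\epsilon\to0}\operatorname{err}^*$ tends to zero in probability as $\delta\to0$.*

*(iv) **Discrete observations:** Suppose instead that the state is observed at times $0<t_1<t_2<\dots\le T$, finitely many, with bounded Lipschitz log-likelihoods $l_j$. Take $b=a$, and take $V_t=\sqrt\tau\,l_j$ on $(t_j-\tau^{-1/2},t_j]$ and zero elsewhere. Under Assumption A3, $\operatorname{err}^*\le C\tau^{-\gamma}$ for some $\gamma>0$.*

The proof appears in Appendix I. Part (i) includes priors with polynomial tails, for which the posterior has no spectral gap. Part (ii) includes linear models and the Beneš model with a Gaussian mixture prior.

## 6. Conclusions and directions for future work

The diffusion map algorithm gives a convergent nonlinear filter for kernel widths down to the interparticle distance, up to logarithms. Three facts are responsible. The gain satisfies an approximate weak Poisson equation for every configuration. The process noise keeps the particles locally uniform. The unconverged part of the iteration acts as a bounded reweighting, so it cannot open a macroscopic gap.

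The following questions remain open.

1. **Rates on $\mathbb R^d$:** The exponents $\kappa$ and $\gamma$ obtained here are far from optimal. It is natural to ask for the rate of Theorem 4.4 on $\mathbb R^d$, without saturation.
2. **Other implementations:** The results on $\mathbb R^d$ bound $L$ from above. They do not cover the exact solution of the fixed-point equation or initialization from the previous time step.
3. **Long horizons and rough forcing:** Bounds that are uniform in $T$, or in $\delta$, need further ideas.

## Appendix A. Proof of Proposition 2.1

Let $\tilde X$ be an independent copy of the signal, driven by $\tilde B$. By the Kallianpur–Striebel formula [3], $p^*_t$ is the law of $\tilde X_t$ after reweighting by
$$\exp\Big(\int_0^th(\tilde X_s)\,dZ_s-\frac12\int_0^th(\tilde X_s)^2ds\Big),$$
with $Z$ held fixed. For $t\in\delta\mathbb N$ one has $Y_0=Y_t=0$, and $Z$ has no covariation with $\tilde X$. Integration by parts gives
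$$\int_0^th\,dZ=\int_0^t\big(\dot Z^\delta_sh-Y_s\mathcal Ah\big)ds-\int_0^tY_s\nabla h\cdot d\tilde B_s.$$
For almost every fixed path $Z$, the last term is an Itô integral with a bounded integrand [3, Ch. 5]. By Girsanov's theorem, it may be replaced by the change of drift $a\mapsto a-Y\nabla h$ and the additional potential $\frac12Y^2|\nabla h|^2$. This is (2.3). ∎

## Appendix B. Proof of Proposition 3.1

(i) If $Q$ is a $\sqrt\epsilon$-cell, then $q\ge c\epsilon^{-d/2}\mu(Q)$ on $Q$. Hence $\int_Qq^{-1}d\mu\le C\epsilon^{d/2}$. Summing over cells gives
$$g_{4\epsilon}*(\mu/q)\le C\quad\text{on }\mathbb R^d. \tag{B.1}$$
Now $\int g_\epsilon(x-y)\mu(dy)=q(x)$ and $|x|^{2j}g_\epsilon(x)\le C\epsilon^jg_{4\epsilon}(x)$. The Cauchy–Schwarz inequality therefore yields
$$\Big(\int k(x,y)|x-y|^j\mu(dy)\Big)^2\le\int\frac{g_\epsilon(x-y)|x-y|^{2j}}{q(y)}\mu(dy)\le C\epsilon^j.$$
The diagonal term gives $n(x^i)\ge g_\epsilon(0)/(Nq(x^i))\ge1/N$.

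(ii) Set
$$w=(\varphi-\mathsf T\varphi)/\epsilon=(V-u)+(V-\mathsf TV).$$
Then $|w|\le4M$ and $|\varphi|\le2\tau M$, so $\mathcal E(\varphi)=m(\varphi w)\le C\tau M^2$. The kernel $k$ is positive semidefinite, so the spectrum of $\mathsf T$ on $L^2(m)$ lies in $[0,1]$. Since $(1-s)s^{2L}\le1/(2L)$ on $[0,1]$, it follows that $\mathcal E(u)\le m(V^2)/(2\tau)$.

(iii) By (3.1),
$$n(x)\mathsf K(x)=\frac1{2\epsilon}\int k(x,y)(\varphi(y)-\varphi(x))(y-x)\,\mu(dy)+\frac{w(x)}2\int k(x,y)(y-x)\,\mu(dy). \tag{B.2}$$
The second term is $O(M\sqrt\epsilon)$. Let $\|\psi\|_{C^2}\le1$, so that $(y-x)\cdot\nabla\psi(x)=\psi(y)-\psi(x)+O(|x-y|^2)$. By Cauchy–Schwarz and part (i),
$$|m(\mathsf K\cdot\nabla\psi)-\mathcal E(\varphi,\psi)|\le C\sqrt{\epsilon\,\mathcal E(\varphi)}+CM\sqrt\epsilon\le CM\sqrt{\tau\epsilon}.$$
Next, $\mathcal E(\varphi,\psi)=m(w\psi)=m((V-u)\psi)+O(M\sqrt\epsilon)$.

It remains to replace $m$ by $\mu$. This changes $m((V-u)\psi)$ by at most $2MD$. Since $n\le C$, it changes $m(\mathsf K\cdot\nabla\psi)$ by at most $C(D\mu(|\mathsf K|^2))^{1/2}$. ∎

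## Appendix C. Proof of Proposition 3.2

For adjacent cells, let $\omega(Q,Q')=(\sqrt{N_Q}-\sqrt{N_{Q'}})^2$.

**Lemma C.1.** *For every $\ell>0$, the sum over adjacent $\ell$-cells satisfies*
$$\mathsf E\sum_{Q\sim Q'}\big(\omega(Q,Q')-2\tau\big)_+\le CN(\ell^2J+\epsilon).$$

*Proof.* The adjacent pairs split into $2d$ families, each of which tiles $\mathbb R^d$ by dominoes $Q\cup Q'$. Fix one family, and condition on the domino that contains each particle. This restricts $f$ to a product of intervals of length at most $2\ell$. By the logarithmic Sobolev inequality of Section 2.2.2, the relative entropy of the conditional law with respect to the uniform law has expectation at most $C\ell^2I(f)$.

Under the uniform law, each particle chooses one half of its domino by an independent fair coin. For an occupied domino, $\omega\le(N_Q-N_{Q'})^2/(N_Q+N_{Q'})$, so Hoeffding's inequality gives $\mathsf P(\omega>s)\le2e^{-s/2}$. Under this law,
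$$\mathsf Ee^{(\omega-2\tau)_+/4}\le1+2e^{-\tau}\le1+2\epsilon.$$
Different dominoes are independent, and at most $N$ are occupied.

Apply the inequality $\mathsf E_P F\le\mathrm{KL}(P\|P')+\log\mathsf E_{P'}e^F$ to the conditional law and the uniform law. The expected sum over the family is at most $4(C\ell^2I(f)+2N\epsilon)$. ∎

**Proof of (i).** Apply Cauchy–Schwarz in (3.1), and use Proposition 3.1(i) with $j=2$ and $j=4$. This gives two bounds:
$$n(x)^2|\mathsf K(x)|^2\le\frac C\epsilon\int k(x,y)(\varphi(y)-\varphi(x))^2\mu(dy),\qquad|\mathsf K(x)|^2\le\frac{C\tau^4}{\epsilon\sqrt{n(x)}}. \tag{C.1}$$
The first implies $\mu(n^2|\mathsf K|^2)\le C\mathcal E(\varphi)\le C\tau^3$.

Use $\sqrt\epsilon$-cells, and let $|Q-Q'|$ be their graph distance. Define
$$\bar N_Q=\max_{Q'}2^{-|Q-Q'|}N_{Q'}.$$
The Gaussian decay of $g_\epsilon$ gives $q\le C\bar N_Q/(N\epsilon^{d/2})$ on $Q$. Restricting the integral that defines $n$ to $Q$ then gives $n\ge cN_Q/\bar N_Q$ on $Q$. Cells with $N_Q\ge\tau^{-10}\bar N_Q$ therefore contribute at most $C\tau^{23}$ to $\mu(|\mathsf K|^2)$.

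Let $\mathcal S$ be the set of all other occupied cells. By the second bound in (C.1), they contribute at most
$$\frac{C\tau^4}{N\epsilon}\sum_{Q\in\mathcal S}(N_Q\bar N_Q)^{1/2}\le\frac C{\tau N\epsilon}\sum_{Q\in\mathcal S}\bar N_Q.$$
For $Q\in\mathcal S$, the maximum defining $\bar N_Q$ is attained at some $Q^*\ne Q$, and $N_{Q^*}>\tau^{10}$. Let $Q'$ be a neighbor of $Q^*$ that is closer to $Q$. By maximality, $N_{Q'}\le N_{Q^*}/2$. Hence
$$\omega(Q^*,Q')-2\tau\ge N_{Q^*}/12-2\tau\ge N_{Q^*}/24.$$
Since $\sum_Q2^{-|Q-Q^*|}=3^d$, Lemma C.1 gives $\mathsf E\sum_{\mathcal S}\bar N_Q\le CN\epsilon J$. This proves (i).

**Proof of (ii).** The definition of $n$ gives
$$1-n(x)=\int g_\epsilon(x-y)\,q(x)^{-1/2}\big(q(x)^{-1/2}-q(y)^{-1/2}\big)\mu(dy), \tag{C.2}$$
and therefore
$$D\le\iint g_\epsilon(x-y)\frac{|q(x)-q(y)|}{q(x)q(y)}\mu(dx)\mu(dy).$$
Let $\tilde q=g_{\epsilon/2}*\mu$, so that $|\nabla q|\le g_{\epsilon/2}*|\nabla\tilde q|$. For $x'$ on the segment $[x,y]$, the inequality $|x-z|^2\le2|x'-z|^2+2|x-y|^2$ implies
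$$|x-y|\,g_\epsilon(x-y)\,g_{\epsilon/2}(x'-z)\le C\sqrt\epsilon\,g_{4\epsilon}(x-y)\,g_{4\epsilon}(x-z).$$
Integrating $\nabla q$ along the segment and using (B.1) twice gives $D\le C\sqrt\epsilon\|\nabla\tilde q\|_{L^1}$.

Let $\mu_\ell$ be the histogram of $\mu$ on cells of side $\ell=s\sqrt\epsilon$, with $s\le1$. Then $\|\nabla g_{\epsilon/2}*(\mu-\mu_\ell)\|_{L^1}\le C\ell/\epsilon$. The total variation of the gradient of $\mu_\ell$ is $(N\ell)^{-1}\sum_{Q\sim Q'}|N_Q-N_{Q'}|$. By Cauchy–Schwarz,
$$D\le Cs+\frac Cs\Big(\frac1N\sum_{Q\sim Q'}\omega(Q,Q')\Big)^{1/2}.$$
For $r\ge1$, the expected number of occupied cells is at most $C(r/\ell)^d+NJ/r^2$. Lemma C.1 then yields
$$\frac1N\mathsf E\sum_{Q\sim Q'}\omega\le C\tau J\big(\theta(r/s)^d+r^{-2}\big).$$
The choice $s=\theta^{1/(3d+4)}$, $r=s^{-2}$ proves (ii). ∎

## Appendix D. Proof of Proposition 3.3

**Step 1: Unbalanced cells.** Consider the dyadic cells with sides from $\sqrt\epsilon$ to $\lambda$. Cells of side $\sqrt\epsilon$ are called *fine*. By (3.2), at most $\tau$ subdivisions lead from side $\lambda$ to side $\sqrt\epsilon$. The density of a cell is $\mu(Q)/|Q|$.

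A cell $Q$ of side $\ell>\sqrt\epsilon$ is *unbalanced* if its density is at least $\rho/2$ and the density of some child differs from it by a fraction greater than $1/(2\tau)$. In that case, two adjacent children satisfy $|N_{Q'}-N_{Q''}|\ge cN_Q/\tau$. Hence
$$\omega(Q',Q'')\ge cN_Q/\tau^2\ge cN\ell^d/\tau^3\ge4\tau,$$
where the last step uses $N\epsilon^{d/2}\ge1/\theta$. By Lemma C.1, the expected number of unbalanced cells of side $\ell$ is at most $C\tau^3\ell^{2-d}J$.

Let $S$ be the sum of $(\tau\ell)^{d-1}$ over all unbalanced cells of all sides. Summing over dyadic $\ell\le\lambda$,
$$\mathsf ES\le C\tau^{d+2}\lambda J\le C\tau^{-25}J. \tag{D.1}$$

**Step 2: Good cells.** From now on, assume that $\mathcal G$ occurs. Take a dyadic cell inside one of the $\lambda$-cells named in $\mathcal G$, and suppose none of its strict ancestors is unbalanced. Its density lies in $[\rho/2,2/\rho]$, by induction over the subdivisions and the bound $(1\pm\frac1{2\tau})^\tau\in[\frac12,2]$.

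Let $\mathcal B=[-R',R')^d$, where $R'\in[R,R+1]$ is a multiple of $\sqrt\epsilon$. A fine cell in $\mathcal B$ is *bad* if it is within distance $\tau\sqrt\epsilon$ of an unbalanced cell, and *good* otherwise. A good cell has density in $[\rho/2,2/\rho]$, and on it
$$q\le C/\rho+\epsilon^{-d/2}e^{-\tau^2/4}\le C/\rho.$$

A *row* is a full line of fine cells of $\mathcal B$ parallel to an axis. An unbalanced cell of side $\ell$ creates bad cells in at most $C(\tau\ell/\sqrt\epsilon)^{d-1}$ rows. The fraction of rows containing a bad cell is therefore at most $CS$, and the bad cells have total volume at most $CR^dS$.

A bad cell either lies in no unbalanced cell, or lies in a maximal one. In the first case its own density is at most $2/\rho$. In the second case the density of that maximal cell is at most $2/\rho$. The unbalanced cells have total volume at most $S$. Hence the bad cells have total mass at most $CR^dS/\rho$.

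**Step 3: Paths.** For occupied fine cells, let $\mathsf d(Q,Q')$ be the average of $|u(x)-u(y)|$ over particles $x\in Q$, $y\in Q'$. This quantity satisfies the triangle inequality. On adjacent good cells $k\ge c\rho\epsilon^{-d/2}$, so
$$\sum_{Q\sim Q'\text{ good}}\mathsf d(Q,Q')^2\le C\rho^{-3}\epsilon^{1-d/2}\mathcal E(u). \tag{D.2}$$

Choose two fine cells of $\mathcal B$ independently and uniformly, and join them by changing one coordinate at a time. The $i$th leg lies in a row that is uniformly distributed among rows of direction $i$. Except with probability $CS+\epsilon^{d/2}$, the endpoints are distinct and all cells on the path are good. In that case, $\mathsf d$ between the endpoints is at most the sum of $\mathsf d$ over adjacent good cells in these $d$ rows. By (D.2) and Cauchy–Schwarz, the mean of this sum is at most
$$\Big(\frac{2R'}{\sqrt\epsilon}\Big)^{1-d}\sum_{Q\sim Q'\text{ good}}\mathsf d(Q,Q')\le CR^{1-d/2}\rho^{-3/2}\mathcal E(u)^{1/2}\le CM\rho^{-2}\tau^{-1/2}.$$

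The mass of a good cell is at most $CR^d/\rho\le C\rho^{-2}$ times its probability under the uniform choice. Since $|u|\le M$, it follows that on $\mathcal G$
$$U\le4M\mu(\mathcal B^c)+CM\rho^{-6}(S+\tau^{-1/2}).$$
Taking expectations and using (D.1) completes the proof. ∎

## Appendix E. Proof of Proposition 4.1

For fixed $N,\epsilon,L$, the gain is locally Lipschitz in the particle positions. It is bounded, by (C.1) and $n\ge1/N$. Hence (2.2) is well posed, and $G=\int_0^T\mathsf E\mu_t(|\mathsf K_t|^2)dt$ is finite.

(i) Gronwall's inequality gives $\sup_t\mathsf E\mu_t(|x|^2)\le C(1+G)$. Let $f_t$ be the joint density of the particles. Then $H(f_0)=NH(p_0)$, and comparison with a Gaussian gives $H(f_T)\ge-CN-N\mathsf E\mu_T(|x|^2)$. Thus (2.4) implies
$$\int_0^TJ_t\,dt\le C(1+G).$$
By Proposition 3.2(i), $G\le C\tau^{23}+C\tau^{-1}(1+G)$. Since $\tau\ge\log(1/\epsilon)$ is large, the last term can be absorbed. This proves (i).

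(ii) Part (i) and Proposition 3.2(ii) give $\int_0^T\mathsf ED_t\,dt\le C\tau^{12}\theta^{1/(3d+4)}$. By Cauchy–Schwarz, the residual in Proposition 3.1(iii) satisfies
$$N^{-1/2}+\int_0^T\mathsf E\eta_t\,dt\le C\bar\eta. \tag{E.1}$$

For $\psi\in C^2_b$ and $s\le t$, let $\psi_s(x)=\mathsf E[\psi(\xi_t)\mid\xi_s=x]$. Differentiating the flow of $\xi$ gives $\|\psi_s\|_{C^2}\le C\|\psi\|_{C^2}$ and $\|\psi_s\|_{BL}\le C\|\psi\|_{BL}$. Itô's formula, the backward equation and Proposition 3.1(iii) yield
$$\mu_s(\psi_s)=\bar p_t(\psi)+\int_0^s\mu_r\big((V_r-u_r)\psi_r\big)dr+z_s. \tag{E.2}$$
Here $z_s$ is the sum of the initial sampling error, the integrated residual, and a martingale with quadratic variation at most $C\|\psi\|_{C^2}^2/N$. By (E.1), $z=\sup_{s\le t}|z_s|$ satisfies $\mathsf Ez\le C\bar\eta\|\psi\|_{C^2}$.

If $\psi\ge0$, the integrand in (E.2) equals $\beta_r\mu_r(\psi_r)$ for some $|\beta_r|\le2M_r$. Gronwall's inequality gives
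$$\Big|\mu_t(\psi)-\bar p_t(\psi)\exp\int_0^t\beta_r\,dr\Big|\le e^{2\Lambda}z,$$
which proves (ii). ∎

## Appendix F. Proof of Theorem 4.2

Fix $\kappa\ge2d+54$ so large that (4.1) implies $\bar\eta\le\tau^{-3}\lambda^{2d+2}$, with $\lambda$ as in Proposition 3.3. Suppose $t_0\ge0$, $R\ge1$ and $\rho\in[1/\tau,R^{-d}]$ satisfy
$$4e^{2\Lambda}\rho\le\bar p_t(x)\le(4e^{2\Lambda}\rho)^{-1}\quad\text{for }t_0\le t\le T,\ x\in[-R-4,R+4]^d. \tag{F.1}$$
Set $P_R=\sup_{t\le T}\bar p_t(|x|\ge R-1)$.

**Step 1: Mixing.** Let $t\ge t_0$, and let $Q$ be one of the $\lambda$-cells named in the event $\mathcal G$. Choose functions $0\le\psi_-\le\mathbf 1_Q\le\psi_+$, supported in the box of (F.1), with
$$\int\psi_-\ge|Q|/2,\qquad\int\psi_+\le2|Q|,\qquad\|\psi_\pm\|_{C^2}\le C\lambda^{-2}.$$
By Proposition 4.1(ii) and (F.1), the density of $Q$ lies in $[\rho,1/\rho]$ unless $e^{2\Lambda}z>\rho|Q|/2$ for one of these two functions. Markov's inequality and a union bound give
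$$\mathsf P(\mathcal G^c)\le C\Big(\frac R\lambda\Big)^d\frac{e^{2\Lambda}\bar\eta}{\rho\lambda^{d+2}}\le\frac{Ce^{2\Lambda}}\tau.$$
Proposition 4.1(ii) also gives $\mathsf E\mu_t(|x|\ge R)\le e^{2\Lambda}(P_R+C\bar\eta)$.

Now apply Proposition 3.3 for $t\ge t_0$, and use $U_t\le2M_t$ for $t<t_0$ and on $\mathcal G^c$. Since $\int_0^TM_tJ_t\,dt\le C\tau^{24}$,
$$\int_0^T\mathsf EU_t\,dt\le2\int_0^{t_0}M_t\,dt+Ce^{3\Lambda}\big(P_R+\rho^{-6}\tau^{-1/2}\big). \tag{F.2}$$

**Step 2: The error.** Let $\|\psi\|_{BL}\le1$. By mollification, at the cost of a uniform error $1/\tau$, one may also assume $\|\psi\|_{C^2}\le C\tau$. From (2.1),
$$p_t(\psi)=\bar p_t(\psi)+\int_0^t\operatorname{Cov}_{p_s}(V_s,\psi_s)\,ds. \tag{F.3}$$
Since $m(V-u)=0$, one has $|\mu(V-u)|\le2MD$. Consequently,
$$\big|\mu_s((V_s-u_s)\psi_s)-\operatorname{Cov}_{\mu_s}(V_s,\psi_s)\big|\le U_s+2M_sD_s.$$
The functions $V_s$ and $\psi_s$ are deterministic, so
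$$\mathsf E\big|\operatorname{Cov}_{\mu_s}(V_s,\psi_s)-\operatorname{Cov}_{p_s}(V_s,\psi_s)\big|\le CM_s\operatorname{err}(s).$$
Subtract (F.3) from (E.2), and use (E.1), (F.2) and Gronwall's inequality:
$$\sup_{t\le T}\operatorname{err}(t)\le Ce^{C\Lambda}\Big(\int_0^{t_0}M_t\,dt+P_R+\rho^{-6}\tau^{-1/2}\Big). \tag{F.4}$$

**Step 3: Proof of (i).** The density $\bar p_t(x)$ of the nondegenerate diffusion $\xi$ is continuous and positive on $(0,T]\times\mathbb R^d$ [7]. For fixed $t_0>0$ and $R$, condition (F.1) thus holds with a fixed $\rho>0$. Also, $P_R\to0$ as $R\to\infty$, by the second moment bound. In (F.4), let $\tau\to\infty$, then $t_0\to0$ and $R\to\infty$.

**Step 4: Proof of (ii).** The Feynman–Kac formula for the forward equation reads
$$\bar p_t(x)=\mathsf E\Big[p_0(\Xi_t)\exp\Big(-\int_0^t\nabla\cdot b_{t-s}(\Xi_s)\,ds\Big)\Big],\qquad d\Xi_s=-b_{t-s}(\Xi_s)ds+dB_s,\quad\Xi_0=x.$$
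With $B^*=1+\sup_{s\le T}|B_s|$, Gronwall's inequality gives $|\Xi_t|\le C(|x|+B^*)$ and $|x|\le C(|\Xi_t|+B^*)$. Hence $\bar p_t$ satisfies the bounds of Assumption A3, uniformly in $t\le T$.

Take $t_0=0$, $\rho=\tau^{-1/24}$ and $R^2=c\log\tau$. For small $c$ and large $\tau$, one has $\tau^{-1/48}\le\bar p_t\le\tau^{1/48}$ on the box in (F.1), and $P_R\le C\tau^{-c'}$. If $4e^{2\Lambda}\le\tau^{1/48}$, then (F.1) holds and (F.4) gives the claim. Otherwise the claim is immediate for $\gamma\le1/48$, since $\operatorname{err}\le2$. ∎

## Appendix G. Proof of Theorem 4.3

Call a particle *isolated* if all the others are at distance greater than $\tau\sqrt\epsilon$. Since $q(x^i)\ge g_\epsilon(0)/N$ and $n(x^i)\ge1/N$, one has $\mathsf T_{ij}\le Ne^{-|x^i-x^j|^2/4\epsilon}$. The hypothesis gives $N\le\epsilon^{-d/2}\le e^{d\tau/2}$. For an isolated particle, therefore,
$$|\mathsf K^i|\le\frac{\|\varphi\|_\infty}\epsilon\sum_j\mathsf T_{ij}|x^j-x^i|\le2\tau^3\epsilon^{-1/2}N^2e^{-\tau^2/4}\le C/\tau.$$

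Given the other particles, the positions at which particle $i$ is not isolated form a set of volume at most $v=CN(\tau\sqrt\epsilon)^d$. The Sobolev and Hölder inequalities give $\int_E|F|\le C|E|^{1/d}\|\nabla F\|_{L^1}$ for $F\in W^{1,1}(\mathbb R^d)$. Apply this to $f_t$ in the variable $x^i$, and integrate over the other variables. The expected fraction of particles that are not isolated is at most
$$\frac{Cv^{1/d}}N\sum_i\|\nabla_if_t\|_{L^1}\le C\tau(N\epsilon^{d/2})^{1/d}J_t^{1/2}\le C\tau^{-37}J_t^{1/2}.$$
By Proposition 4.1(i), the time integral of this fraction is at most $C\tau^{-25}$. Cauchy–Schwarz then gives
$$\int_0^T\mathsf E\mu_t(|\mathsf K_t|)\,dt\le C/\tau+C(\tau^{23}\tau^{-25})^{1/2}\le C/\tau.$$

Couple each particle with an uncontrolled diffusion $\xi^i$ that has the same initial point and noise. Gronwall's inequality gives $\frac1N\sum_i\mathsf E|X^i_t-\xi^i_t|\le C/\tau$. The $\xi^i_t$ are independent with law $\bar p_t$, which proves the second bound. ∎

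## Appendix H. Proof of Theorem 4.4

Norms and outer integrals are taken over one period, and inner integrals over $\mathbb R^d$. By parabolic and elliptic regularity, $p_t$ is bounded below, and all $x$-derivatives of $p_t$ and $\phi_t$ are bounded on $[0,T]$. Put $r=\epsilon/2$ and $\tilde q_t=g_r*\mu_t$.

**Step 1: Two-sided density bounds.** Let $j_t=g_r*((b_t+\hat{\mathsf K}_t)\mu_t)$, so that $|j_t|\le C\tilde q_t$. Itô's formula gives
$$\tilde q_t=g_{r+t/2}*p_0-\int_0^t\nabla\cdot\big(g_{(t-s)/2}*j_s\big)ds+\zeta_t, \tag{H.1}$$
where, with the kernel periodized,
$$\zeta_t(x)=g_{r+t/2}*(\mu_0-p_0)(x)+\frac1N\sum_i\int_0^t\nabla g_{r+(t-s)/2}(X^i_s-x)\cdot dB^i_s.$$

For each realization, let $\tilde p$ solve the Fokker–Planck equation with the bounded drift $j/\tilde q$ and initial value $g_r*p_0$. Its fundamental solution has two-sided Gaussian bounds that depend only on $d$, $T$ and the bound on the drift [2]. Thus $c_0\le\tilde p\le C_0$ with deterministic constants. Subtract the mild equation for $\tilde p$ from (H.1). Since $\|\nabla g_s\|_{L^1}\le Cs^{-1/2}$, the singular Gronwall inequality gives
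$$\sup_{s\le t}\|\tilde q_s-\tilde p_s\|_\infty\le C\sup_{s\le t}\|\zeta_s\|_\infty. \tag{H.2}$$

Stop the stochastic integrals in $\zeta$ when $\sup_x\tilde q_t(x)$ first reaches $2C_0$. For $r\le v\le T+1$, one has $|\nabla g_v|^2\le Cv^{-d/2-1}g_v$, and $g_v*\mu_s\le2C_0$ before stopping. The stopped integrals therefore have quadratic variation at most $C/(N\epsilon^{d/2})$. The initial term is an average of independent centered variables, each with size and variance at most $C\epsilon^{-d/2}$. The exponential martingale inequality and Bernstein's inequality give, for fixed $c_1>0$,
$$\mathsf E\zeta_t(x)^2\le C\theta,\qquad\mathsf P(|\zeta_t(x)|>c_1)\le4e^{-cN\epsilon^{d/2}}. \tag{H.3}$$

By the Burkholder inequality, increments of $\zeta$ have $L^p$ norm at most $C_p\epsilon^{-C}(|t-t'|^{1/2}+|x-x'|)$. Since $\epsilon\ge N^{-2/d}$, Kolmogorov's criterion bounds the expected $\frac14$-Hölder seminorm of $\zeta$ by a power of $N$. A union bound over a net of polynomial size then gives $\mathsf P(\sup|\zeta|>2c_1)\le C/N$, provided $C_*$ is large.

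Choose $c_1$ small. When $\sup|\zeta|\le2c_1$, (H.2) shows that stopping does not occur. Hence there is an event $\Omega_0$ with $\mathsf P(\Omega_0^c)\le C/N\le C\theta$ on which
$$c_0/2\le\tilde q_t<2C_0\quad\text{for all }t\le T. \tag{H.4}$$

**Step 2: The gain error.** Fix a time, assume (H.4), and set $\Theta^2=\epsilon+\|\tilde q-p\|_{L^2}^2$. Define
$$\nu=\mu/\sqrt q,\qquad\sigma=g_r*\nu.$$
The functions $q=g_r*\tilde q$, $\sigma$ and $n=(g_r*\sigma)/\sqrt q$ are bounded above and below. Jensen's inequality gives
$$\mu(|q-p|^2)\le2\int\tilde q\,|\tilde q-p|^2+C\epsilon\le C\Theta^2.$$
Moreover,
$$\sigma(z)-\frac{\tilde q(z)}{\sqrt{p(z)}}=\int g_r(z-x)\big(q(x)^{-1/2}-p(z)^{-1/2}\big)\mu(dx).$$
Cauchy–Schwarz and the formula for $n$ now give
$$\mu(|q-p|^2)+\|\sigma-\sqrt p\|_{L^2}^2+\mu(|n-1|^2)\le C\Theta^2. \tag{H.5}$$

Let $\mathsf E_z$ and $\operatorname{Cov}_z$ refer to the probability measure $g_r(z-x)\nu(dx)/\sigma(z)$. It satisfies $\mathsf E_z|x-z|^j\le C\epsilon^{j/2}$ for $j\le4$. The identity $g_\epsilon=g_r*g_r$ and differentiation in $z$ give
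$$m(F)=\int\sigma^2\,\mathsf E_zF\,dz,\qquad\mathcal E(F,G)=\frac1\epsilon\int\sigma^2\operatorname{Cov}_z(F,G)\,dz,\qquad\nabla_z\mathsf E_zF=\frac1\epsilon\operatorname{Cov}_z(F,x).$$
Let $\chi=\varphi-\phi$ and $\bar\chi(z)=\mathsf E_z\chi$, with the additive constant chosen so that $\int\bar\chi=0$. These identities and the Poincaré inequality on the torus yield
$$\|\nabla\bar\chi\|_{L^2}^2+\|\bar\chi\|_{L^2}^2+m(\chi^2)\le C\mathcal E(\chi).$$

Now $w=(\varphi-\mathsf T\varphi)/\epsilon=V-\pi(V)+(V-\mathsf TV)$. By (H.5), this equals $V-p(V)+O(\Theta)$ uniformly. Expanding $V$ and $\phi$ about $z$ gives
$$\mathcal E(\varphi,\chi)=m(w\chi)=\int\sigma^2(V-p(V))\bar\chi\,dz+O\big(\Theta\,\mathcal E(\chi)^{1/2}\big),$$
$$\mathcal E(\phi,\chi)=\int\sigma^2\,\nabla\phi\cdot\nabla\bar\chi\,dz+O\big(\sqrt\epsilon\,\mathcal E(\chi)^{1/2}\big).$$
Replacing $\sigma^2$ by $p$ costs $O(\Theta\,\mathcal E(\chi)^{1/2})$. The two integrals then agree, by (1.2). Subtracting gives $\mathcal E(\chi)\le C\Theta^2$, and in particular $\mathcal E(\varphi)\le C$.

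Insert $\varphi=\chi+\phi$ into (3.1). As in (C.1), the contribution of $\chi$ has $L^2(\mu)$ norm at most $C\Theta$. Since $\mathsf T(x,dy)$ is proportional to $g_\epsilon(x-y)\nu(dy)$, its covariance matrix is $2\epsilon(\mathrm{Id}+2\epsilon\nabla^2\log(g_r*\sigma)(x))$. The contribution of $\phi$ is therefore
$$\big(\mathrm{Id}+2\epsilon\nabla^2\log(g_r*\sigma)\big)\nabla\phi+O(\sqrt\epsilon).$$
Writing $\sigma=\sqrt p+(\sigma-\sqrt p)$ shows that $\epsilon|\nabla^2\log(g_r*\sigma)|\le C\epsilon+Cg_\epsilon*|\sigma-\sqrt p|$. By (H.5),
$$\mu(|\mathsf K-\nabla\phi|^2)\le C\Theta^2. \tag{H.6}$$
The same bound holds for $\hat{\mathsf K}$, because projection onto the ball is a contraction that fixes $\nabla\phi$.

**Step 3: Proof of (i).** By (1.2), $p$ solves $\partial_tp=\frac12\Delta p-\nabla\cdot(p(b+\nabla\phi))$. On $\Omega_0$, (H.4) and (H.6) give $\|j_t-p_t(b_t+\nabla\phi_t)\|_{L^2}\le C\Theta_t$. Comparison with (H.1) yields
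$$\Theta_t\le C\sqrt\epsilon+\|\zeta_t\|_{L^2}+C\int_0^t(t-s)^{-1/2}\Theta_s\,ds.$$
By (H.3) and the singular Gronwall inequality,
$$\sup_{t\le T}\mathsf E[\Theta_t^2\mathbf 1_{\Omega_0}]\le C\theta. \tag{H.7}$$
Outside $\Omega_0$, the gain error is at most $2A$. Exchangeability and (H.6) give the bound on the gain. The bound on the trajectories follows from Gronwall's inequality, since $b+\nabla\phi$ is Lipschitz.

**Step 4: Proof of (ii).** Work on $\Omega_0$. For a Lipschitz function $F$, symmetrizing (C.2) gives
$$\mu((1-n)F)=\frac12\iint g_\epsilon(x-y)\Big(\fr1{\sqrt{q(x)}}-\frac1{\sqrt{q(y)}}\Big)\Big(\frac{F(x)}{\sqrt{q(x)}}-\frac{F(y)}{\sqrt{q(y)}}\Big)\mu(dx)\mu(dy).$$
Since $|q(x)-q(y)|\le|q-p|(x)+|q-p|(y)+C|x-y|$, (H.5) implies
$$|\mu(F)-m(F)|\le C\|F\|_{BL}\Theta^2. \tag{H.8}$$

Let $\|\psi\|_{C^3}\le1$. By the choice of $A$,
$$|\hat{\mathsf K}-\mathsf K|\le(|\mathsf K-\nabla\phi|-1)_+\le|\mathsf K-\nabla\phi|^2.$$
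Apply (H.8) to $F=\nabla\phi\cdot\nabla\psi$, and apply Cauchy–Schwarz to $(1-n)(\mathsf K-\nabla\phi)$. Together with (H.5) and (H.6), this gives
$$\mu(\hat{\mathsf K}\cdot\nabla\psi)=m(\mathsf K\cdot\nabla\psi)+O(\Theta^2).$$

Now use (B.2). In its first term, symmetry permits replacing $\nabla\psi(x)$ by $\frac12(\nabla\psi(x)+\nabla\psi(y))$. The trapezoidal rule has error $O(|x-y|^3)$, so this term contributes
$$\mathcal E(\varphi,\psi)+O\big(\epsilon\,\mathcal E(\varphi)^{1/2}\big).$$
In the second term, $w$ is within $O(\sqrt\epsilon)$ of the Lipschitz function $V-\pi(V)$, and $k(x,y)(y-x)$ is antisymmetric. This term therefore contributes $O(\epsilon)$. Finally, by (H.8),
$$\mathcal E(\varphi,\psi)=m\big((V-\pi(V))\psi\big)+\epsilon\,\mathcal E(V,\psi)=\operatorname{Cov}_\mu(V,\psi)+O(\Theta^2).$$

The gain $\hat{\mathsf K}$ is also bounded outside $\Omega_0$, so (H.7) gives
$$\mathsf E\big|\mu_t(\hat{\mathsf K}_t\cdot\nabla\psi)-\operatorname{Cov}_{\mu_t}(V_t,\psi)\big|\le C\theta\|\psi\|_{C^3}.$$
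Both the backward flow and multiplication by $V_t$ are bounded on $C^3$. Apply Itô's formula to $\mu_s(\psi_s)$ and subtract (F.3). The quantity $e(t)=\sup_{\|\psi\|_{C^3}\le1}\mathsf E|\mu_t(\psi)-p_t(\psi)|$ then satisfies
$$e(t)\le C(\theta+N^{-1/2})+C\int_0^te(s)\,ds.$$
Gronwall's inequality completes the proof. ∎

## Appendix I. Proof of Corollary 5.1

The initial particles and their noises are independent of the observations. The theorems of Section 4 may therefore be applied with the observations fixed.

(i) The coefficients (2.3) satisfy Assumption A2. The claim follows from Proposition 2.1 and Theorem 4.2.

(ii) The drift in (2.3) satisfies Assumption A2. The potential and its gradient grow at most quadratically. After the cutoff, $M_t\le C(\log\tau)^{2/3}$, so the bound of Theorem 4.2(ii) is $\tau^{-\gamma+o(1)}$.

The truncated potentials converge pointwise to $V$, and they are bounded above by $C(1+|x|)$. Since $\sup_{t\le T}|\xi_t|$ has all exponential moments, dominated convergence shows that the truncated targets (2.1) converge to $p^*_T$ in total variation.

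(iii) Theorem 4.2(i) gives convergence to the Kallianpur–Striebel expression with $Z^\delta$ in place of $Z$. The law of $Z$ is equivalent to Wiener measure, so it suffices to treat the case where $Z$ is a Brownian motion independent of $\tilde X$.

One has $\int_0^Th(\tilde X)\,dZ^\delta=\int_0^T\bar h\,dZ$, where $\bar h$ is the average of $h(\tilde X)$ over each grid interval. As $\delta\to0$, this converges in $L^2$ to $\int_0^Th(\tilde X)\,dZ$. The exponential weights are bounded in $L^2$ because $h$ is bounded, so they converge in $L^1$. The claim follows.

(iv) Spreading an observation over a short interval is the device of [5]. Here $\Lambda=\sum_j\|l_j\|_{BL}$ does not depend on $\tau$, and $M_t\le C\sqrt\tau$. Also,
$$\mathsf E\Big|\int_0^TV_t(\xi_t)\,dt-\sum_jl_j(\xi_{t_j})\Big|\le C\tau^{-1/4}.$$
Both exponents are bounded by $\Lambda$, so $p_T$ is within $C\tau^{-1/4}$ of the posterior in total variation. Theorem 4.2(ii) completes the proof. ∎
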